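\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{esint}

\providecommand{\dx}{\, \mathrm{d} x}
\providecommand{\dy}{\, \mathrm{d} y}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Local control of the homogenization error:\\
a short proof without large-scale regularity theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This note concerns the far field of a localized source in a heterogeneous
elliptic medium. Bella, Giunti \& Otto showed that if the corrector couple
$(\phi,\sigma)$ grows at most with exponent $1-\alpha$ around the source and
around the observer, then the relative homogenization error decays with
exponent $\alpha$, up to a logarithm. We give a short and self-contained proof,
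which also removes the logarithm. It needs no excess decay and no large-scale
Lipschitz estimate. Instead, we test the equation with the two-scale expansion
of a homogenized dipole, and combine the outcome with Caccioppoli's estimate in
a bootstrap of finitely many rounds.
\end{abstract}


\section{A brief overview of far fields in heterogeneous media, and of the
role of large-scale regularity}

Seen from far away, a neutral charge distribution in a homogeneous conductor
looks like a dipole. In a random conductor, described by an operator
$-\nabla\cdot a\nabla$, one expects the same picture with the homogenized
coefficient $a_h$ of Kozlov \cite{Kozlov} and Papanicolaou \& Varadhan
\cite{PV}. If the source is as small as the heterogeneities, however, the
microstructure is felt twice: it changes the dipole moment at the source, and it
modulates the field at the observer.

\medskip

For periodic media, expansions of this kind go back to Avellaneda \& Lin
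\cite{AL91}. Bella, Giunti \& Otto \cite[Theorem 2]{BGO} found a deterministic
version suited to random media, in which the error is controlled by the growth
of the corrector and of its vector potential around just these two points.
Their proof starts from the large-scale $C^{1,\alpha}$-theory of Gloria,
Neukamm \& Otto \cite{GNO}, which is obtained by a Campanato iteration in the
tradition of Avellaneda \& Lin \cite{AL87} and Armstrong \& Smart \cite{AS}. It
then blends two normalizations of the corrector, shows that certain flux
invariants of the error vanish at infinity, extends the error across the source,
and concludes by a dyadic argument at each of the two points. The same authors
later developed this approach into a theory of multipoles \cite{BGO2}. Lu \&
Otto \cite[Lemma 1]{LO} adapted it to design artificial boundary conditions;
their estimate, which is for smooth sources and is averaged over exterior
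domains, already has no logarithm.

\medskip

To our knowledge, all existing proofs of the theorem pass through large-scale
regularity. The point of this note is that this theory can be left out, and with
it the blending, the invariants and the extension. A single test function gives
a formula for the difference between the heterogeneous and the homogenized
solution. The formula involves the unknown solution itself, but with a gain of
$\alpha$ in the decay exponent. Starting from the energy estimate, finitely many
applications therefore give the optimal decay and the optimal error at once.

\medskip

The individual tools are known. Testing with a two-scale expansion is Tartar's
method of oscillating test functions \cite{MT}. The resulting identity is a
version with source of the formula for the homogenization commutator, as
presented by Josien \& Otto \cite[Section 2]{JO}. They too pass from a weak to
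a strong error estimate, there in a qualitative way, and they avoid quenched
regularity theory in another problem, that of annealed Calder\'on-Zygmund
estimates. Our Lemma \ref{L} is a variant of the Caccioppoli estimate with
negative norm from the proof of \cite[Lemma 4]{BGO}. We prove it by a classical
absorption device, see Simon \cite{Simon}, and Bella \& Giunti \cite{BG} for a
closely related use. Duality and Green's formula are used in \cite{AL87,BGO}.
What we believe to be new is the bootstrap, and the observation that it reduces
the whole theorem to these elementary tools.


\section{Precise setting and motivation for the argument}

We work in the deterministic setting of \cite{BGO}. The coefficient field $a$ on
$\mathbb{R}^d$ is measurable and symmetric, and for some $\lambda>0$
\begin{equation}\label{ell}
\xi\cdot a(x)\xi\ge\lambda|\xi|^2,\qquad |a(x)\xi|\le|\xi|
\qquad\mbox{for all }x,\xi\in\mathbb{R}^d.
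\end{equation}
The constant coefficient $a_h$ obeys the same bounds. For $i=1,\ldots,d$ we are
given a function $\phi_i\in H^1_{loc}$ and a skew-symmetric matrix field
$\sigma_i\in L^2_{loc}$ with
\begin{equation}\label{cor}
a(e_i+\nabla\phi_i)=a_he_i+\nabla\cdot\sigma_i.
\end{equation}
Here $(\nabla\cdot\sigma_i)_j=\partial_k\sigma_{ijk}$, and repeated indices are
summed. The divergence of a skew-symmetric field is divergence-free, so
$x_i+\phi_i$ is $a$-harmonic. We take $d\ge2$, since for $d=1$ the fields to be
compared vanish away from the source. We use scalar notation and comment on
systems at the end.

\medskip

Besides the energy estimate and Poincar\'e's inequality, we use two textbook
facts. The first is Caccioppoli's estimate: if
$-\nabla\cdot a\nabla w=\nabla\cdot h$ in $B_{s+\delta}$, then for every
constant $c$
\begin{equation}\label{cacc}
\int_{B_s}|\nabla w|^2\le C(d,\lambda)\int_{B_{s+\delta}}
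\big(\delta^{-2}|w-c|^2+|h|^2\big).
\end{equation}
The second is that the fundamental solution $G_h$ of $-\nabla\cdot a_h\nabla$ is
even, is smooth away from the origin, and satisfies
\begin{equation}\label{Gh}
|\nabla^jG_h(x)|\le C(d,\lambda)|x|^{2-d-j}\qquad\mbox{for }j=1,2,3.
\end{equation}

\medskip

For a smooth function $\zeta$, multiplying (\ref{cor}) by $\partial_i\zeta$ and
using Leibniz' rule gives the familiar two-scale identity
\begin{equation}\label{two}
a\nabla(\zeta+\phi_i\partial_i\zeta)
=a_h\nabla\zeta+(\phi_ia-\sigma_i)\nabla\partial_i\zeta
+\nabla\cdot(\partial_i\zeta\,\sigma_i).
\end{equation}
Its last term is divergence-free, and it is locally square integrable because
the other terms are.

\medskip

Here is the idea of the proof. One usually applies (\ref{two}) to the
homogenized solution $v$. This gives an equation for the error with the rough
operator $-\nabla\cdot a\nabla$, which is why regularity theory is needed. We
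first apply (\ref{two}) to the {\it test function}. The operator to be inverted
is then $-\nabla\cdot a_h\nabla$, and the heterogeneous solution $u$ satisfies,
schematically,
\[
\nabla(u-v)=\nabla^3G_h*\big((\phi,\sigma)\nabla u\big).
\]
If $(\phi,\sigma)$ grows like $|x|^{1-\alpha}$ and $\nabla u$ decays like
$|x|^{-\beta}$ with $\beta\le d$, the right-hand side should decay like
$|x|^{-\beta-\alpha}$. Since $\nabla v$ decays like $|x|^{-d}$, the exponent
$\beta$ improves until it reaches $d$, and at that stage the error is of order
$|x|^{-d-\alpha}$. The kernel $\nabla^3G_h$ is too singular for this to hold in
a strong norm. It does hold in a weak norm, and for solutions of elliptic
equations a weak norm is enough.


\section{Main results}

For a square integrable vector field $g$ with bounded support, let $u$ be the
finite energy (Lax-Milgram) solution and $v$ the decaying solution of
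\begin{equation}\label{uv}
-\nabla\cdot a\nabla u=\nabla\cdot g,\qquad
-\nabla\cdot a_h\nabla v=\nabla\cdot\tilde g,\qquad
\mbox{where }\tilde g_j:=g\cdot(e_j+\nabla\phi_j).
\end{equation}
In the notation of \cite{BGO}, $\tilde g=g_i(e_i+\partial_i\phi)$. This field is
in general only integrable, and by the decaying solution we mean
$v=\partial_jG_h*\tilde g_j$.

\begin{theorem}\label{T}
Let $\alpha\in(0,1)$, $r_*>0$ and $|x_0|\ge4r_*$. Assume that for
$x\in\{0,x_0\}$
\begin{equation}\label{hyp}
\left(\fint_{B_r(x)}\Big|(\phi,\sigma)-\fint_{B_r(x)}(\phi,\sigma)\Big|^2
\right)^\frac12\le r_*\Big(\frac{r}{r_*}\Big)^{1-\alpha}
\qquad\mbox{for all }r\ge r_*.
\end{equation}
Then for every square integrable $g$ that vanishes outside $B_{r_*}(0)$,
\begin{equation}\label{main}
\left(\int_{B_{r_*}(x_0)}|\nabla u-\partial_iv(e_i+\nabla\phi_i)|^2
\right)^\frac12
\le C(d,\lambda,\alpha)\Big(\frac{r_*}{|x_0|}\Big)^{d+\alpha}
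\left(\int|g|^2\right)^\frac12 .
\end{equation}
\end{theorem}

This is \cite[Theorem 2]{BGO} without the factor $\ln\frac{|x_0|}{r_*}>1$ on
the right-hand side.

\medskip

The normalization of (\ref{hyp}) deserves a comment. Since $(\phi,\sigma)$ has
the dimension of a length, we have written the hypothesis in scale-invariant
form, as in \cite{LO}. In the arXiv version of \cite{BGO}, whose proof begins by
rescaling to $r_*=1$, the prefactor $r_*$ is not displayed. For $r_*\ge1$ that
hypothesis implies (\ref{hyp}). For $r_*<1$ it is (\ref{hyp}) with an extra
factor $1/r_*$. Our proof then applies unchanged, with a constant that depends
on this factor, and an example at the end of the note shows that such a
dependence cannot be avoided.

\medskip

As in \cite[Corollary 3]{BGO}, the theorem yields an expansion of the mixed
derivative of the Green's function $G$ of $-\nabla\cdot a\nabla$. By this
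derivative we mean the kernel in the representation
$\nabla u(x)=-\int\nabla_x\nabla_yG(x,y)g(y)\dy$ away from the support of $g$.
Its existence on the set below comes out of the proof.

\begin{corollary}\label{C}
Under the assumptions of Theorem \ref{T},
\begin{multline*}
\bigg(\fint_{B_{\frac{r_*}{2}}(x_0)}\fint_{B_{r_*}(0)}
\big|\nabla_x\nabla_yG(x,y)+\partial_i\partial_jG_h(x-y)
(e_i+\nabla\phi_i(x))\otimes(e_j+\nabla\phi_j(y))\big|^2\dy\dx\bigg)^\frac12\\
\le C(d,\lambda,\alpha)\frac{1}{|x_0|^d}\Big(\frac{r_*}{|x_0|}\Big)^\alpha .
\end{multline*}
\end{corollary}

Both proofs use a lemma that has nothing to do with homogenization. Fix a radial
mollifier $0\le\rho\in C_c^\infty(B_1)$ with $\int\rho=1$, and set
$\rho_\ell:=\ell^{-d}\rho(\cdot/\ell)$ and $w_\ell:=\rho_\ell*w$. For a set $D$
and a ball $B$ of radius $r$, we introduce the averaged norm and the weak
seminorm
\[
\|w\|_D:=\Big(\fint_D|w|^2\Big)^\frac12,\qquad
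[w]_B:=\sup\Big\{\Big(\frac{\ell}{r}\Big)^{d+1}|\nabla w_\ell(y)|\;:\;
B_\ell(y)\subset B\Big\}.
\]
Letting the derivative fall either on $w$ or on $\rho_\ell$, we see that
\begin{equation}\label{triv}
[w]_B\le C(d)\min\big\{\|\nabla w\|_B,\;r^{-1}\|w\|_B\big\}.
\end{equation}
For solutions, there is an interior converse.

\begin{lemma}\label{L}
Let $w\in H^1(B_{2R}(z))$ and $h\in L^2(B_{2R}(z))$ satisfy
$-\nabla\cdot a\nabla w=\nabla\cdot h$ in $B_{2R}(z)$. Then
\[
\|\nabla w\|_{B_R(z)}\le C(d,\lambda)
\big([w]_{B_{2R}(z)}+\|h\|_{B_{2R}(z)}\big).
\]
The same holds for an $N$-tuple of solutions, measured in the Euclidean norm,
with a constant independent of $N$.
\end{lemma}


\section{Proofs}

{\sc Proof of Theorem \ref{T}}.
We write $\lesssim$ for an inequality up to a constant $C(d,\lambda,\alpha)$.
Measuring $x$, $\phi$, $\sigma$, $u$ and $v$ in units of $r_*$, and using
linearity, we reduce to $r_*=1$ and $\int|g|^2\le1$. Adding constants to $\phi$
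and (skew-symmetric) constants to $\sigma$ changes neither (\ref{cor}) nor $u$
and $v$. We call the corrector {\it anchored at $x$} if
$\fint_{B_1(x)}(\phi,\sigma)=0$.

There are five steps, which we state before proving them. In Steps 1--3 the
corrector is anchored at $0$, and (\ref{hyp}) is used only at that point. In
Steps 4 and 5 it is anchored at $x_0$.

\medskip

{\bf Step 1}. First bounds. For $r\ge1$ and $|x|\ge\frac43$,
\begin{equation}\label{first}
\|(\phi,\sigma)\|_{B_r}\lesssim r^{1-\alpha},\qquad
\|e_i+\nabla\phi_i\|_{B_r}\lesssim1,\qquad
|\nabla v(x)|+|x||\nabla^2v(x)|\lesssim|x|^{-d}.
\end{equation}
Moreover, the function $f:=|(\phi,\sigma)|\,(|\nabla u|+|g|)$ satisfies
\begin{equation}\label{start}
\int_{B_r}f\lesssim r^{\frac d2+1-\alpha}\qquad\mbox{for }r\ge1.
\end{equation}

\medskip

{\bf Step 2}. The function $f$ controls the error in the weak seminorm: for
every point $z$ with $|z|=3R\ge4$,
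\begin{equation}\label{weak}
[u-v]_{B_{2R}(z)}\lesssim\int\frac{f(x)}{(R+|x|)^{d+1}}\dx.
\end{equation}

\medskip

{\bf Step 3}. Bootstrap. With $A_r:=\{r<|x|<2r\}$, we have for $r\ge1$ and
$|z|=3R\ge4$
\begin{equation}\label{boot}
\int_{B_r}f\lesssim r^{1-\alpha},\qquad
\|\nabla u\|_{A_r}\lesssim r^{-d},\qquad
[u-v]_{B_{2R}(z)}\lesssim R^{-d-\alpha}.
\end{equation}

\medskip

{\bf Step 4}. The error on the large scale. From now on $R:=\frac13|x_0|$, and
the corrector is anchored at $x_0$. In $B_{2R}(x_0)$, the fields
$w:=u-v-\phi_i\partial_iv$ and $h:=(\phi_ia-\sigma_i)\nabla\partial_iv$ satisfy
\begin{equation}\label{weq}
-\nabla\cdot a\nabla w=\nabla\cdot h,\qquad
|h|\lesssim R^{-d-1}|(\phi,\sigma)|,
\end{equation}
and we have
\begin{equation}\label{large}
\|\nabla w\|_{B_R(x_0)}+\|h\|_{B_{2R}(x_0)}\lesssim R^{-d-\alpha}.
\end{equation}

\medskip

{\bf Step 5}. The error on the unit scale. We have
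$\|\nabla w\|_{B_1(x_0)}\lesssim R^{-d-\alpha}$, and (\ref{main}) follows.

\bigskip

{\sc Argument for Step 1}.
By (\ref{hyp}), the averages of $(\phi,\sigma)$ over $B_s$ and $B_{s'}$ differ
by $\lesssim s^{1-\alpha}$ if $1\le s\le s'\le2s$. Since $\alpha<1$, summing
over dyadic radii gives $|\fint_{B_r}(\phi,\sigma)|\lesssim r^{1-\alpha}$, and
thus the first bound in (\ref{first}). The second follows from (\ref{cacc})
applied to $x_i+\phi_i$. It implies $\int|\tilde g|\lesssim1$. As $\tilde g$
vanishes outside $B_1$, the third bound then follows from (\ref{Gh}). Finally,
(\ref{start}) follows from Cauchy-Schwarz, the first bound, and the energy
estimate $\int|\nabla u|^2\lesssim1$.

\medskip

{\sc Argument for Step 2}.
For $\zeta\in C_c^\infty(\mathbb{R}^d)$, we test the equation for $u$ with
$\zeta+\phi_i\partial_i\zeta$. By the symmetry of $a$,
\[
\int\nabla u\cdot a\nabla(\zeta+\phi_i\partial_i\zeta)
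=-\int g\cdot\nabla(\zeta+\phi_i\partial_i\zeta)
=-\int\tilde g\cdot\nabla\zeta-\int\phi_ig\cdot\nabla\partial_i\zeta.
\]
We insert (\ref{two}) on the left. Its last term is divergence-free and
compactly supported, and so drops out. This leaves
\begin{equation}\label{id}
-\int\nabla u\cdot a_h\nabla\zeta-\int\tilde g\cdot\nabla\zeta
=\int F_i\cdot\nabla\partial_i\zeta,
\qquad F_i:=(\phi_ia+\sigma_i)\nabla u+\phi_ig,
\end{equation}
where $|F_i|\lesssim f$.

\medskip

Given $B_\ell(y)\subset B_{2R}(z)$ and an index $k$, we choose the mollified
dipole $\zeta(x):=(\rho_\ell*\partial_kG_h)(x-y)$. It satisfies
\begin{equation}\label{zeta}
|\nabla^j\zeta(x)|\lesssim(\ell+|x-y|)^{1-d-j}\qquad\mbox{for }j=0,1,2,
\end{equation}
as one sees from (\ref{Gh}) by putting the $j$ derivatives on $\rho_\ell$ if
$|x-y|\le2\ell$, and on $\partial_kG_h$ otherwise. This $\zeta$ is admissible in
(\ref{id}). Indeed, cutting it off smoothly at distance $L\ge\ell$ from $y$
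preserves (\ref{zeta}) uniformly in $L$. We may then let $L\uparrow\infty$ by
dominated convergence, because $(1+|x|)^{-d}|\nabla u|$ and $\tilde g$ are
integrable, and so is $(1+|x|)^{-d-1}f$ by (\ref{start}).

\medskip

The field $a_h\nabla\zeta+\rho_\ell(\cdot-y)e_k$ is square integrable and
divergence-free, hence orthogonal to $\nabla u$. Thus
$-\int\nabla u\cdot a_h\nabla\zeta=\partial_ku_\ell(y)$. Since $\rho$ and $G_h$
are even and $v=\partial_jG_h*\tilde g_j$, we also have
$\int\tilde g\cdot\nabla\zeta=\partial_kv_\ell(y)$. Therefore (\ref{id}) and
(\ref{zeta}) give
\[
|\partial_k(u-v)_\ell(y)|=\Big|\int F_i\cdot\nabla\partial_i\zeta\Big|
\lesssim\int\frac{f(x)}{(\ell+|x-y|)^{d+1}}\dx.
\]
Because $\ell\le2R$ and $|y|\le5R$, we have
$\ell+|x-y|\ge\frac{\ell}{2R}(2R+|x-y|)\ge\frac{\ell}{6R}(R+|x|)$. This proves
(\ref{weak}).

\medskip

{\sc Argument for Step 3}.
Suppose that for some exponent $\gamma\in[1-\alpha,\frac d2+1-\alpha]$
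\begin{equation}\label{H}
\int_{B_r}f\lesssim r^\gamma\qquad\mbox{for all }r\ge1.
\end{equation}
Then (\ref{weak}) gives, for $|z|=3R\ge4$,
\begin{equation}\label{H1}
[u-v]_{B_{2R}(z)}\lesssim\sum_{n\ge0}(2^nR)^{\gamma-d-1}
\lesssim R^{\gamma-d-1}.
\end{equation}
The ball $B_{2R}(z)$ lies in $\{|x|\ge R\}$, and $R\ge\frac43$. Hence $u$ is
$a$-harmonic there, and $[v]_{B_{2R}(z)}\lesssim R^{-d}$ by (\ref{triv}) and
(\ref{first}). Lemma \ref{L}, applied to $u$, yields
$\|\nabla u\|_{B_R(z)}\lesssim R^{-d}+R^{\gamma-d-1}$. It follows that
\begin{equation}\label{H2}
\|\nabla u\|_{A_r}\lesssim r^{-d}+r^{\gamma-d-1}\qquad\mbox{for all }r\ge1.
\end{equation}
Indeed, for $r\ge4$ we cover $A_r$ by $C(d)$ balls $B_{|z|/3}(z)$ with
$z\in A_r$, and for $r\le4$ we use the energy estimate. As $g$ vanishes on
$A_r$, we deduce
\[
\int_{A_r}f\lesssim r^d\,\|(\phi,\sigma)\|_{B_{2r}}\|\nabla u\|_{A_r}
\lesssim r^{1-\alpha}+r^{\gamma-\alpha}.
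\]
We sum over dyadic annuli and add $\int_{B_1}f\lesssim1$. The result is
(\ref{H}) with $\gamma$ replaced by the positive exponent
$\max\{1-\alpha,\gamma-\alpha\}$.

\medskip

By (\ref{start}) we may begin with $\gamma=\frac d2+1-\alpha$. After
$\lceil\frac{d}{2\alpha}\rceil$ rounds we reach $\gamma=1-\alpha$, with a
constant that still depends only on $d$, $\lambda$ and $\alpha$. For this
exponent, (\ref{H}), (\ref{H2}) and (\ref{H1}) give the three claims in
(\ref{boot}).

\medskip

{\sc Argument for Step 4}.
In $B_{2R}(x_0)$, the function $u$ is $a$-harmonic, while $v$ is smooth and
$a_h$-harmonic with $|\nabla v|+R|\nabla^2v|\lesssim R^{-d}$. So (\ref{weq})
follows from (\ref{two}) with $\zeta=v$. By Step 1 at the point $x_0$ we have
$\|(\phi,\sigma)\|_{B_{2R}(x_0)}\lesssim R^{1-\alpha}$. This gives the bound on
$h$ in (\ref{large}) and, by (\ref{triv}),
\[
[\phi_i\partial_iv]_{B_{2R}(x_0)}
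\lesssim R^{-1}\|\phi_i\partial_iv\|_{B_{2R}(x_0)}\lesssim R^{-d-\alpha}.
\]
The last estimate in (\ref{boot}) does not depend on the anchoring. Taking
$z=x_0$ there, we obtain $[w]_{B_{2R}(x_0)}\lesssim R^{-d-\alpha}$, and Lemma
\ref{L} completes the proof of (\ref{large}).

\medskip

{\sc Argument for Step 5}.
Let $g'$ vanish outside $B_1(x_0)$ with $\int|g'|^2\le1$, and let $u'$ be the
finite energy solution of $-\nabla\cdot a\nabla u'=\nabla\cdot g'$. Set
$D:=\{\frac34R<|x-x_0|<R\}$ and note that $\frac34R\ge1$. Since (\ref{hyp})
holds at $x_0$, Step 3 applies to $u'$ with $x_0$ in place of the origin:
\begin{equation}\label{dual}
\int_{B_R(x_0)}|(\phi,\sigma)||\nabla u'|\lesssim R^{1-\alpha},\qquad
\|\nabla u'\|_D\lesssim R^{-d}.
\end{equation}
We subtract constants from $w$ and $u'$ so that both have mean zero on $D$. Let
$\eta\in C_c^\infty(B_R(x_0))$ satisfy $\eta=1$ on $B_{3R/4}(x_0)$,
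$0\le\eta\le1$ and $|\nabla\eta|\lesssim R^{-1}$. We test the equation for $u'$
with $\eta w$, test (\ref{weq}) with $\eta u'$, and subtract. The terms
$\int\eta\nabla w\cdot a\nabla u'$ cancel, which leaves Green's formula
\[
\int g'\cdot\nabla w
=\int_D\nabla\eta\cdot\big(u'(a\nabla w+h)-w\,a\nabla u'\big)
+\int\eta\,h\cdot\nabla u'.
\]
We use Poincar\'e's inequality on $D$ for the first integral on the right, and
the pointwise bound in (\ref{weq}) for the second. By (\ref{large}) and
(\ref{dual}),
\[
\Big|\int g'\cdot\nabla w\Big|
\lesssim R^d\|\nabla u'\|_D\big(\|\nabla w\|_D+\|h\|_D\big)
+R^{-d-1}\int_{B_R(x_0)}|(\phi,\sigma)||\nabla u'|
\lesssim R^{-d-\alpha}.
\]
As $g'$ was arbitrary, $\|\nabla w\|_{B_1(x_0)}\lesssim R^{-d-\alpha}$. Finally,
\[
\nabla u-\partial_iv(e_i+\nabla\phi_i)=\nabla w+\phi_i\nabla\partial_iv
\qquad\mbox{and}\qquad
\|\phi_i\nabla\partial_iv\|_{B_1(x_0)}\lesssim R^{-d-1},
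\]
which proves (\ref{main}).\qed

\bigskip

{\sc Proof of Corollary \ref{C}}.
Again let $r_*=1$. Define the operator
$S\colon L^2(B_1(0))^d\to L^2(B_1(x_0))^d$ by
\[
Sg:=\nabla u-\partial_iv(x_0)(e_i+\nabla\phi_i).
\]
By (\ref{first}), freezing $\partial_iv$ at $x_0$ costs $\lesssim|x_0|^{-d-1}$
in operator norm, so Theorem \ref{T} gives $\|S\|\lesssim|x_0|^{-d-\alpha}$.

Let $g^1,\ldots,g^N$ be orthonormal. Each $Sg^n$ is the gradient of an
$a$-harmonic function $w^n$ in $B_1(x_0)$; set $w:=(w^1,\ldots,w^N)$. For
$B_\ell(y)\subset B_1(x_0)$, each component of the linear map
$g\mapsto(\rho_\ell*Sg)(y)$ has norm $\lesssim\ell^{-d/2}\|S\|$. Bessel's
inequality thus gives $|\nabla w_\ell(y)|\lesssim\ell^{-d/2}\|S\|$, whence
$[w]_{B_1(x_0)}\lesssim\|S\|$. By Lemma \ref{L},
\[
\sum_{n=1}^N\int_{B_{1/2}(x_0)}|Sg^n|^2\lesssim\|S\|^2
\qquad\mbox{uniformly in }N.
\]
Hence $S$, followed by restriction to $B_{1/2}(x_0)$, is a Hilbert-Schmidt
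operator, and its kernel has $L^2$-norm $\lesssim|x_0|^{-d-\alpha}$. Up to the
sign, this kernel is
\[
\nabla_x\nabla_yG(x,y)+\partial_i\partial_jG_h(x_0-y)
(e_i+\nabla\phi_i(x))\otimes(e_j+\nabla\phi_j(y)).
\]
By (\ref{Gh}) and the second bound in (\ref{first}) at both points, replacing
$x_0-y$ by $x-y$ changes it by $\lesssim|x_0|^{-d-1}$ in $L^2$.\qed

\bigskip

{\sc Proof of Lemma \ref{L}}.
We may take $z=0$ and $R=1$. Set $E(s):=(\int_{B_s}|\nabla w|^2)^\frac12$ and
$H:=[w]_{B_2}+\|h\|_{B_2}$. Let $0<\delta\le\frac13$, $0<\varepsilon\le1$ and
$\ell:=\varepsilon\delta$. By the usual mollification estimate and the
definition of $[w]_{B_2}$,
\[
\Big(\int_{B_{2-2\delta}}|w-w_\ell|^2\Big)^\frac12\le\ell E(2-\delta),\qquad
\sup_{B_{2-2\delta}}|w_\ell-w_\ell(0)|\le2\Big(\frac2\ell\Big)^{d+1}H.
\]
Hence (\ref{cacc}) with $s=2-3\delta$ and $c=w_\ell(0)$ gives
\[
E(2-3\delta)\le C\varepsilon E(2-\delta)+C\varepsilon^{-d-1}\delta^{-d-2}H,
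\qquad C=C(d,\lambda).
\]
The quantity $\Theta:=\sup_{0<\delta\le1/3}\delta^{d+2}E(2-3\delta)$ is finite,
since $w\in H^1(B_2)$. Multiplying the last estimate by $\delta^{d+2}$, we find
\[
\Theta\le3^{d+2}C\varepsilon\,\Theta+C\varepsilon^{-d-1}H.
\]
We fix $\varepsilon=\varepsilon(d,\lambda)$ so small that the first term on the
right can be absorbed. The claim follows because $E(1)\le3^{d+2}\Theta$. All
these inequalities hold for $N$-tuples with the same constants.\qed

\bigskip

{\sc Remark on systems}.
No maximum principle was used, and the proofs apply to symmetric systems
satisfying (\ref{ell}), with constants that also depend on the number of
equations. In Step 2 one takes for $\zeta$ the columns of
$(\rho_\ell*\partial_kG_h)(\cdot-y)$ and uses that the matrix $G_h$ is
symmetric. This holds because $a_h$ is automatically symmetric. Indeed, by
(\ref{cor}),
\[
\int\rho_r(e_j+\nabla\phi_j)\cdot a(e_i+\nabla\phi_i)
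=e_j\cdot a_he_i-\int\sigma_{ijk}\partial_k\rho_r
-\int\phi_j\nabla\rho_r\cdot a(e_i+\nabla\phi_i).
\]
The left-hand side is symmetric in $i$ and $j$, and the last two integrals are
$O(r^{-\alpha})$ by (\ref{first}).

\bigskip

{\sc Remark on the prefactor $r_*$ in (\ref{hyp})}.
Without this prefactor, no constant in (\ref{main}) can be uniform as
$r_*\downarrow0$, even if the logarithm is allowed. Consider the laminate
$a=\mu(x_1)\,{\rm id}$, where $\mu$ is periodic and non-constant, has values in
$[\lambda,1]$, and equals $1$ near $0$. Let $b<1$ and $c<1$ be its arithmetic
and harmonic means. Then (\ref{cor}) holds with $a_h={\rm diag}(c,b,\ldots,b)$,
\[
\phi_1=\int_0^{x_1}\Big(\frac c\mu-1\Big),\qquad
\sigma_{ii1}=-\sigma_{i1i}=\int_0^{x_1}(\mu-b)
\quad\mbox{for }i\ge2\mbox{ (no summation)},
\]
and all other components zero. If the period is small, then
$|(\phi,\sigma)|\le1$, so the hypothesis without prefactor holds at every point
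and for every $r_*>0$.

Take $g=\rho(\cdot/r_*)e_2$ and $x_0=r_*te_2$ with $t\ge4$, so that
$\tilde g=g$. We rescale by $r_*$ and let $r_*\downarrow0$. The rescaled
coefficients tend to ${\rm id}$ pointwise. By the energy estimate, the second
component $\partial_2u-\partial_2v$ of the rescaled error thus tends in $L^2$ to
$\rho*\partial_2^2(G_0-G_h)$, where $G_0$ is the fundamental solution of
$-\triangle$. On the $x_2$-axis,
$\partial_2^2G_h=(bc)^{-1/2}\partial_2^2G_0\ne0$. The limiting error on
$B_1(te_2)$ is therefore at least of order $t^{-d}$ as $t\uparrow\infty$, which
is not $O(t^{-d-\alpha}\ln t)$.


\begin{thebibliography}{99}

\bibitem{AS}
S.~N. Armstrong and C.~K. Smart, \emph{Quantitative stochastic homogenization
of convex integral functionals}, arXiv:1406.0996.

\bibitem{AL87}
M.~Avellaneda and F.-H. Lin, \emph{Compactness methods in the theory of
homogenization}, Comm. Pure Appl. Math. \textbf{40} (1987), 803--847.

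\bibitem{AL91}
M.~Avellaneda and F.-H. Lin, \emph{$L^p$ bounds on singular integrals in
homogenization}, Comm. Pure Appl. Math. \textbf{44} (1991), 897--910.

\bibitem{BG}
P.~Bella and A.~Giunti, \emph{Green's function for elliptic systems: moment
bounds}, arXiv:1512.01029.

\bibitem{BGO}
P.~Bella, A.~Giunti, and F.~Otto, \emph{Quantitative stochastic homogenization:
local control of homogenization error through corrector}, arXiv:1504.02487.

\bibitem{BGO2}
P.~Bella, A.~Giunti, and F.~Otto, \emph{Effective multipoles in random media},
arXiv:1708.07672.

\bibitem{GNO}
A.~Gloria, S.~Neukamm, and F.~Otto, \emph{A regularity theory for random
elliptic operators}, arXiv:1409.2678.

\bibitem{JO}
M.~Josien and F.~Otto, \emph{The annealed Calder\'on-Zygmund estimate as
convenient tool in quantitative stochastic homogenization}, arXiv:2005.08811.

\bibitem{Kozlov}
S.~M. Kozlov, \emph{The averaging of random operators}, Mat. Sb. (N.S.)
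\textbf{109(151)} (1979), 188--202.

\bibitem{LO}
J.~Lu and F.~Otto, \emph{Optimal artificial boundary condition for random
elliptic media}, arXiv:1803.09593.

\bibitem{MT}
F.~Murat and L.~Tartar, \emph{$H$-convergence}, in: Topics in the Mathematical
Modelling of Composite Materials, Birkh\"auser, Boston, 1997, 21--43.

\bibitem{PV}
G.~C. Papanicolaou and S.~R.~S. Varadhan, \emph{Boundary value problems with
rapidly oscillating random coefficients}, in: Random Fields (Esztergom, 1979),
North-Holland, Amsterdam, 1981, 835--873.

\bibitem{Simon}
L.~Simon, \emph{Schauder estimates by scaling}, Calc. Var. Partial Differential
Equations \textbf{5} (1997), 391--407.

\end{thebibliography}

\end{document}
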